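\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\KM}{\mathrm K^{\mathrm M}}
\newcommand{\pia}{\pi_1^{\A^1}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ann}{ann}

\title[Wonderful models are $\A^1$-anabelian]
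{Wonderful models of hyperplane arrangements are $\A^1$-anabelian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We reconstruct the maximal De Concini--Procesi model of a hyperplane
arrangement of rank at least four from its $\A^1$-fundamental group.
Over any perfect field, two such models with isomorphic
$\A^1$-fundamental groups are isomorphic, apart from a possible
conjugation when all cross-ratios are roots of $t^2-t+1$. No marking is
assumed, and the bound on the rank is sharp. By contrast, the cellular
$\A^1$-homology of these models depends only on the matroid. In
particular, $\A^1$-fundamental groups of smooth projective rational
threefolds with Tate motives vary in moduli of arbitrarily large
dimension. The proof recovers the coordinates of the arrangement from
triple Massey products in Milnor K-cohomology.
\end{abstract}
\maketitle
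\tableofcontents

\section{Introduction}

The maximal wonderful model $Y$ of a hyperplane arrangement is obtained
from projective space by blowing up all intersections of the hyperplanes,
in order of increasing dimension \cite{CP}. These smooth projective
rational varieties have moduli, but their known additive invariants
depend only on the matroid. This holds for the Chow ring \cite{FY} and
for the homology of the real locus \cite{Rains}. Liu and Peng \cite{LP}
proved it for the cellular $\A^1$-chain complex of Morel and Sawant
\cite{MS}, and hence for the cohomology groups with coefficients in any
strictly $\A^1$-invariant sheaf.

This paper shows that the first nonabelian invariant behaves in the
opposite way: the $\A^1$-fundamental group remembers the variety. Asok
and Morel posed the problem of classifying smooth proper varieties up to
$\A^1$-weak equivalence and solved it for rational surfaces over an
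algebraically closed field \cite{AM}. There $\pia$ is a complete
invariant of the homotopy type, but it takes only countably many values
and forgets all moduli. We find that for wonderful models of dimension at
least three it forgets none.

The first ingredient concerns the Chow ring. We characterize the classes
of most boundary divisors by a tensor decomposition, and deduce that an
isomorphism of Chow rings matches the two boundaries, up to sign and a
Cremona involution. This reduces the problem to two realizations of one
matroid.

The second ingredient concerns null-homotopies. The product of the
classes of two disjoint divisors vanishes, and disjointness supplies a
preferred null-homotopy. The fundamental group does not come with this
choice. It does see that the resulting triple Massey products vanish,
and we prove that this condition determines enough of the choice to read
off the coordinates of every vertex of the arrangement.

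To state the result, call the zero-dimensional intersections of the
hyperplanes \emph{vertices}. A \emph{cross-ratio} of the arrangement is
the cross-ratio of four distinct vertices on a one-dimensional
intersection. The arrangement is \emph{equianharmonic} if the
characteristic is not $3$, it has at least one cross-ratio, and all its
cross-ratios are roots of $t^2-t+1$. Let $Y,Y'$ be maximal wonderful
models over a perfect field, with $\dim Y\geq3$, and suppose that the
arrangement of $Y$ is not equianharmonic. Theorem \ref{main} and
Corollary \ref{classification} give
\[
 \pia(Y)\cong\pia(Y')
 \quad\Longleftrightarrow\quad
 Y\simeq_{\A^1}Y'
 \quad\Longleftrightarrow\quad
 Y\cong Y'.
\]
Moreover, every isomorphism of fundamental groups acts on Picard groups,
up to sign, as an isomorphism of varieties does. There are no
equianharmonic arrangements over subfields of $\R$ or in characteristic
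$3$. For an equianharmonic arrangement we show that $Y'$ has at most one
other possibility, which over $\C$ is the complex conjugate of $Y$. We do
not decide whether that possibility occurs.

As applications, we extend the reconstruction to twisted forms and
exhibit a family of blow-ups of $\PP^3$ whose $\A^1$-fundamental groups
are classified by the $j$-invariant. The cellular $\A^1$-chain complex is
constant in this family.

The closest earlier result is due to Placini, Stelzig and Zoller
\cite{PSZ}. On a particular blow-up of $\PP^3_{\C}$, they compute an
Aeppli--Bott--Chern Massey product of divisor classes and obtain the
logarithm of the absolute value of a cross-ratio. They also use
representatives with disjoint supports; related operations go back to
Deninger \cite{Deninger}. The principle that Massey products of
degree-one classes depend only on the fundamental group is classical
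\cite{Dwyer}. Rybnikov showed that the topological fundamental group of
an arrangement \emph{complement} is not combinatorial \cite{Rybnikov},
but that group is constant in connected families. Our reconstruction of
the boundary is a ring-theoretic counterpart of results of Shaw and
Werner on Bergman fans \cite{SW}. For earlier calculations of $\pia$ see
\cite{Morel,Wendt,Asok,MS}; the projective bundles in \cite{Asok} show
that $\pia$ does not determine an arbitrary rational threefold.

Section 2 recalls the Chow ring, and Section 3 determines its
isomorphisms. Section 4 proves the rigidity statement for
null-homotopies in algebraic form. Section 5 constructs the cochains to
which it is applied. We prove the reconstruction theorem in Section 6
and give examples in Section 7.

\subsection*{Notations}

The base field $k$ is perfect, of any characteristic. Sheaves and
cohomology are taken for the Nisnevich topology on the category $Sm_k$ of
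smooth $k$-schemes. The unramified Milnor K-theory sheaves $\KM_n$ are
strictly $\A^1$-invariant and form a graded-commutative ring
\cite{Rost,Morel}. We call $n$ the \emph{weight}, and write $\{u\}$ for a
unit $u$ regarded additively as a section of $\KM_1$. For smooth $X$ we
identify $H^p(X,\KM_p)$ with $\CH^p(X)$. Cup products satisfy
\begin{equation}\label{eq:signs}
 ab=(-1)^{pq+mn}ba,
 \qquad a\in H^p(X,\KM_m),\quad b\in H^q(X,\KM_n).
\end{equation}

\subsection*{Homotopical conventions}

For a smooth scheme $X$ with a rational point, $\pia(X)$ is the
fundamental sheaf of groups of its $\A^1$-localization $L_{\A^1}X$
\cite{MV}. An isomorphism of fundamental groups means an isomorphism of
sheaves of groups on $Sm_k$. If $X$ is $\A^1$-connected, the isomorphism
class does not depend on the base point.

\section{Hyperplane arrangements and their wonderful models}

An \emph{arrangement} of rank $r$ is a finite family $\cH=(f_i)_{i\in E}$
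of nonzero, pairwise nonproportional linear forms spanning the dual of an
$r$-dimensional vector space $V$. It is \emph{Boolean} if $|E|=r$. A
\emph{flat} is a subspace $F\subseteq V^*$ spanned by some of the forms.
Its rank is its dimension, and we write $i\in F$ for $f_i\in F$. A flat
is \emph{proper} if it is neither $0$ nor $V^*$. Flats of rank $1$, $2$,
$3$ and $r-1$ are called \emph{atoms}, \emph{lines}, \emph{planes} and
\emph{coatoms}. A flat is \emph{middle} if $2\leq\rk F\leq r-2$.

For each coatom $F$, choose a vector $p_F$ spanning $F^\perp$. These
vectors represent the vertices, and they span $V$. Let $F_1,\dots,F_4$ be
distinct coatoms containing a flat $G$ of rank $r-2$. The corresponding
cross-ratio is
\begin{equation}\label{eq:cross}
 \frac{f_i(p_{F_1})\,f_j(p_{F_2})}{f_j(p_{F_1})\,f_i(p_{F_2})},
 \qquad i\in F_3\setminus G,\quad j\in F_4\setminus G.
\end{equation}
Two realizations of a matroid with the same cross-ratios are projectively
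equivalent, compatibly with their labels. This is the statement that the
foundation of a matroid represents rescaling classes of realizations and
is generated by cross-ratios; see \cite[Introduction]{BL}.

Let $\G$ be the building set of all nonzero flats, and put $Y=\PP(\G)$ and
$d=r-1=\dim Y$. Thus $Y$ is the iterated blow-up of $\PP(V)$ along the
\emph{centers} $\PP(F^\perp)$, for the proper flats of rank at least two.
It has a smooth boundary divisor $D_F$ for every proper flat, including
the atoms. The divisors $D_F$ and $D_G$ meet exactly when $F$ and $G$ are
comparable. Write $x_F=[D_F]$. The Chow ring is \cite{CP,FY}
\begin{equation}\label{eq:chow}
 A=\Z[x_F]\Big/
 \Bigl(x_Fx_G\ (F,G\text{ incomparable}),\ \
 \sum_{F\ni i}x_F-\sum_{F\ni j}x_F\ (i,j\in E)\Bigr).
\end{equation}
Sums of the $x_F$ always range over proper flats. Put
\[
 \alpha=\sum_{F\ni i}x_F,\qquad \beta=\sum_{F\not\ni i}x_F .
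\]
For $r\geq2$ both classes are nonzero, and $\alpha$ and the $x_F$ with
$\rk F\geq2$ form a basis of $A^1$.

The center of each successive blow-up is a model of smaller rank. The
blow-up formula therefore shows that the motive of $Y$ is a sum of Tate
motives. In particular, $A$ is a free abelian group, the degree map
$\int:A^d\to\Z$ gives a perfect pairing, and there are isomorphisms
\begin{equation}\label{eq:tate}
 A^p\otimes k^\times\xrightarrow{\ \cong\ }H^p(Y,\KM_{p+1}),
 \qquad a\otimes c\longmapsto a\cdot\{c\}.
\end{equation}

For a proper flat $F$, let $A_F^-$ be the Chow ring of the arrangement of
forms in $F$, and let $A_F^+$ be that of the contracted arrangement in
$V^*/F$. We call them the \emph{lower} and \emph{upper} factors. Let
$I_F\subset A$ be the ideal generated by the $x_G$ with $G$ incomparable
with $F$. Restriction to $D_F$ gives an isomorphism
\begin{equation}\label{eq:restriction}
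 A/I_F\cong A_F^-\otimes A_F^+,\qquad
 \alpha\mapsto1\otimes\alpha,\qquad
 x_F\mapsto-\alpha\otimes1-1\otimes\beta.
\end{equation}
It sends $x_G$ to $x_G\otimes1$ if $G\subsetneq F$ and to
$1\otimes x_{G/F}$ if $G\supsetneq F$; see \cite{CP} and
\cite[Section 2]{BHMPW}. A factor of rank one is $\Z$, with
$\alpha=\beta=0$. Poincar\'e duality on $D_F$ gives $\ann(x_F)=I_F$. For
a coatom $F$, formula \eqref{eq:restriction} gives
\begin{equation}\label{eq:coatom}
 \alpha x_F=0,\qquad \int x_F^d=(-1)^{d-1}.
\end{equation}

\begin{lemma}\label{support}
Let $\sigma$ be a chain of $p$ proper flats and let $\Gamma$ be an
abelian group. An element of $A^p\otimes\Gamma$ annihilated by $I_F$ for
all $F\in\sigma$ equals $\bigl(\prod_{F\in\sigma}x_F\bigr)\otimes\gamma$
for a unique $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
By duality, the element is a homomorphism $A^{d-p}\to\Gamma$ that factors
through $A/\sum_{F\in\sigma}I_F$. Iterating \eqref{eq:restriction}
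identifies this quotient with the Chow ring of $\bigcap_{F\in\sigma}D_F$.
Its part of degree $d-p$ is identified with $\Z$ by
$a\mapsto\int a\prod_{F\in\sigma}x_F$.
\end{proof}

\section{Isomorphisms of Chow rings}

Call a graded $\Q$-algebra \emph{split} if it is isomorphic to
$B'\otimes B''$, where both factors are connected, commutative and nonzero
in degree one. The \emph{incomparability graph} of a set of flats joins
its incomparable pairs. For $r\geq2$ this graph is connected on the set
of all proper flats: distinct atoms are incomparable, and each proper
flat is incomparable with some atom.

\begin{lemma}\label{tensor}
Let $g:A_{\Q}\to B'\otimes B''$ be a graded ring homomorphism. If the
incomparability graph of $\Sigma=\{F:g(x_F)\neq0\}$ is connected, then
$g(A^1)$ lies in one of the two factors.
\end{lemma}

\begin{proof}
Write $g(x_F)=a_F+b_F$ with $a_F\in B'^1$ and $b_F\in B''^1$. Incomparable
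$F,G\in\Sigma$ satisfy
\[
 a_F\otimes b_G+a_G\otimes b_F=0.
\]
Thus $b_F=0$ implies $b_G=0$, and $a_F=0$ implies $a_G=0$. By
connectedness, it remains to exclude the case where all $a_F,b_F$ with
$F\in\Sigma$ are nonzero.

In that case fix one image $a+b$. The equation shows that each $g(x_F)$
is a multiple of $a+b$ or of $a-b$, and that incomparable flats have
different types. The flats of the first type form a nonempty chain. The
coefficient of $a+b$ is therefore a linear form $c$ on $A^1$ such that
$c(x_F)\neq0$ exactly on this chain. Now
$c(\alpha)=\sum_{F\ni i}c(x_F)$ for every $i$. The sum is zero if $i$
lies in no member of the chain, and nonzero if $i$ lies only in its
largest member. Both kinds of index exist, a contradiction.
\end{proof}

\begin{lemma}\label{split}
Let $r\geq4$ and $0\neq y\in A^1_{\Q}$. The algebra $A_{\Q}/\ann(y)$ is
split if and only if $y$ is a multiple of $x_J$ for a middle flat $J$. In
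that case the two factors are those of \eqref{eq:restriction}, in some
order.
\end{lemma}

\begin{proof}
Suppose that the quotient is split. By Lemma \ref{tensor}, the
incomparability graph of $\Sigma=\{F:x_Fy\neq0\}$ is disconnected. Let
$\Sigma_0$ be a component containing a minimal element of $\Sigma$. A
flat in $\Sigma\setminus\Sigma_0$ is comparable with all of $\Sigma_0$
and cannot lie between two incomparable flats. Hence it contains every
member of $\Sigma_0$. The sum $J$ of the members of $\Sigma_0$ is thus a
proper flat comparable with all of $\Sigma$. So $I_Jy=0$, and
$y\in\Q x_J$ by Lemma \ref{support}.

Lemma \ref{tensor} also shows that the rational Chow ring of an
arrangement is never split. Hence $J$ is neither an atom nor a coatom.
The converse is \eqref{eq:restriction}. For the last assertion, apply
Lemma \ref{tensor} to each of $A_J^-$ and $A_J^+$.
\end{proof}

Let $\cH'$ be a second arrangement, with model $Y'$ and Chow ring $A'$.
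For the rest of this section, assume that $r\geq4$ and that
$\psi:A'\to A$ is a graded ring isomorphism. Comparing top degrees shows
that $\cH'$ has rank $r$. By Lemma \ref{split}, there is a bijection
$J\leftrightarrow J'$ of middle flats with $\psi(x_{J'})=\pm x_J$. The
induced isomorphism $A'/I_{J'}\to A/I_J$ preserves or exchanges the lower
and upper factors. In the second case we call $J$ \emph{reversed}.

\begin{lemma}\label{orientation}
If some middle flat is reversed, then $\cH$ is Boolean and all middle
flats are reversed.
\end{lemma}

\begin{proof}
For a flat $J$ of rank $r-2$, let $\nu(J)$ be the number of coatoms
containing it. In its upper factor, $\beta=(\nu(J)-1)\alpha$. If $J$ is
reversed, \eqref{eq:restriction} shows that this class is, up to sign,
the image of the primitive class $\alpha$ of the lower factor of $J'$.
Thus $\nu(J)=2$.

Suppose first that $r\geq5$. If $J'\subsetneq K'$ are middle flats, then
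$x_Jx_K\neq0$, so $J$ and $K$ are comparable. The class $x_{K'}$ restricts
to a nonzero element of the upper factor of $J'$, and $x_{J'}$ to a
nonzero element of the lower factor of $K'$. Hence each of $J,K$ is
reversed exactly when $K\subsetneq J$. The comparability graph of middle
flats is connected: each contains a line, lines with a common atom span a
plane, and any two lines share atoms with some line. So all middle flats
are reversed, and $\nu=2$ throughout. If $\cH$ were not Boolean, there
would be a basis of forms and another form $f_c$ involving two basis
elements $f_a,f_b$. The remaining basis elements would span a flat $J$
with three distinct coatoms $J+kf_a$, $J+kf_b$, $J+kf_c$ above it.

Now let $r=4$, and let $\cR\neq\varnothing$ be the set of reversed lines.
Introduce coordinates on $A^1$ by
\[
 a=n\alpha-\sum_L\mu_Lx_L-\sum_Pm_Px_P,
 \qquad \kappa_L=n-\sum_{P\supset L}m_P,
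\]
where $L$ ranges over lines and $P$ over planes. By
\eqref{eq:restriction}, the lower and upper components of $a$ on
$D_L=\PP^1\times\PP^1$ have degrees $\mu_L$ and
$\kappa_L+(\nu(L)-1)\mu_L$, and
\[
 \int a^3=n^3-\sum_Pm_P^3
 -\sum_L\bigl(3\mu_L^2\kappa_L+2(\nu(L)-1)\mu_L^3\bigr).
\]
Let $U'\subset A'^1$ consist of the classes whose lower components all
vanish. Then $\psi(U')$ is given by $\mu_L=0$ for $L\notin\cR$ and
$\mu_L=-\kappa_L$ for $L\in\cR$. The functions $n,m_P$ are coordinates on
it, and the cubic form restricts to
$n^3-\sum m_P^3-\sum_{L\in\cR}\kappa_L^3$.

Put $y=\psi(\alpha')$. Since $\alpha'$ restricts to a generator of each
upper factor, we have
\begin{equation}\label{eq:unit}
 \kappa_L(y)=\pm1\qquad\text{for every line }L.
\end{equation}
The quadratic form $a'\mapsto\int\alpha'a'^2$ on $U'$ is a square. After
changing the sign of $y$ if necessary, we obtain an identity
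\[
 n(y)\,n^2-\sum_Pm_P(y)\,m_P^2-\sum_{L\in\cR}\kappa_L(y)\,\kappa_L^2
 =\Bigl(b_0n-\sum_Pb_Pm_P\Bigr)^2 .
\]
Each $L\in\cR$ lies in exactly two planes. The coefficient of $m_Pm_Q$
shows that $b_Pb_Q=-\kappa_L(y)$ if $L=P\cap Q$ belongs to $\cR$, and
that $b_Pb_Q=0$ otherwise. Hence $\cR$ consists of the pairwise
intersections of the planes in $\mathcal P=\{P:b_P\neq0\}$. Put
$q=|\mathcal P|\geq2$. The coefficient of $nm_P$ gives
$b_0=\sum_{Q\neq P}b_Q$ for $P\in\mathcal P$, so the nonzero $b_P$ are
equal. By \eqref{eq:unit} we may take them to be $1$. Then $b_0=q-1$ and
$\kappa_L(y)=-1$ on $\cR$. The diagonal coefficients give
\[
 n(y)=\frac{(q-1)(q-2)}2,\qquad
 m_P(y)=\begin{cases}q-2,&P\in\mathcal P,\\0,&P\notin\mathcal P.\end{cases}
\]
For $L\in\cR$ this yields $-1=\kappa_L(y)=(q-2)(q-5)/2$, so $q=3$ or $4$.

If $q=3$, a plane in $\mathcal P$ contains a line $L\notin\cR$, since it
contains at least three lines. This line lies in no other member of
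$\mathcal P$, so $\kappa_L(y)=0$, contrary to \eqref{eq:unit}. Thus
$q=4$. Since $\nu=2$ on $\cR$, each atom lies in at least one of any two
members of $\mathcal P$, and hence in at least three members. Any three
members have at most one common atom. Therefore $|E|\leq4$, so $\cH$ is
Boolean and $\cR$ consists of all six lines.
\end{proof}

The model of a Boolean arrangement is the permutohedral toric variety.
Inversion on its torus extends to the Cremona involution, which exchanges
complementary flats and so reverses every middle flat.

\begin{proposition}\label{matroid}
If $\cH$ is Boolean, compose $\psi$ with the Cremona involution when
necessary. Then there are a sign $\epsilon$ and an arrangement
$(f'_i)_{i\in E}$, with the same matroid as $\cH$ and the same centers as
$\cH'$, whose boundary classes satisfy
\[
 \psi(x'_F)=\epsilon x_F\qquad\text{for every proper flat }F.
\]
\end{proposition}

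\begin{proof}
By Lemma \ref{orientation}, we may assume that no flat is reversed. The
top degree of the lower factor then shows that $\rk J=\rk J'$ for middle
flats.

Let $U\subset A^1$ consist of the classes with zero lower component on
every middle divisor. By \eqref{eq:restriction}, a basis of $U$ is given
by $\alpha$ and the classes of the coatoms, and $\psi(U')=U$. Distinct
basis elements have product zero, and each has nonzero $d$-th power. So
the multiples of the basis elements are exactly the $u\in U$ for which
multiplication $u:U\to A^2$ has rank at most one. Among the basis
elements, only $\alpha$ has nonzero product with every middle class.
Hence $\psi(\alpha')=\epsilon\alpha$, and $\psi$ matches the coatom classes
up to sign. Multiplying $\psi$ by $\epsilon^p$ in degree $p$, we may
assume that $\epsilon=1$.

We now have a rank-preserving bijection $F\leftrightarrow F'$ of flats of
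rank at least two, with $\psi(x_{F'})=s_Fx_F$ and $s_F=\pm1$ for proper
$F$. It preserves comparability, hence inclusions and sums. If $G$
covers a middle flat $F$, then \eqref{eq:restriction} gives
$x_F(\alpha-\sum_{H\supseteq G}x_H)=0$, and the products $x_Fx_H$ in this
relation are linearly independent. Comparing with the same relation in
$A'$ gives $s_G=1$. This treats all ranks at least three. For a line
$L$, the class $h_L=\alpha-\sum_{H\supseteq L}x_H$ is pulled back from
$\PP(V/L^\perp)=\PP^1$, so $h_L^2=0$. If $s_L=-1$, the same relation in
$A'$ would give
\[
 0=(h_L+2x_L)^2=4x_L(h_L+x_L).
\]
This is impossible, because $h_L+x_L$ restricts to $-1\otimes\beta\neq0$
on $D_L$. Thus all signs are $1$.

It remains to recover the atoms. Fix $i\in E$. The two-dimensional
spaces $L'$, for lines $L\ni i$, meet pairwise and span a space of
dimension $r\geq4$. They therefore have a common nonzero vector $f'_i$.
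We claim that, for $\rk F\geq2$,
\begin{equation}\label{eq:incidence}
 f'_i\in F'\quad\Longleftrightarrow\quad i\in F.
\end{equation}
If $i\in F$, then $F$ contains a line through $i$. If $i\notin F$ and $F$
is middle, choose a line $L\ni i$ not contained in $F+kf_i$. Then
$\rk(F'+L')=\rk F+2$, so $F'\cap L'=0$ and $f'_i\notin F'$. Finally, let
$F$ be a coatom with $i\notin F$, and choose $G\subset F$ of rank $r-2$.
The preceding cases give $G'+kf'_i=(G+kf_i)'\neq F'$, so $f'_i\notin F'$.

By \eqref{eq:incidence}, the $f'_i$ are pairwise nonproportional.
Adding one form at a time shows that if some of the $f_i$ span a flat $F$
of rank at least two, the corresponding $f'_i$ span $F'$. Thus $(f'_i)$
has the required matroid and centers. The class of the atom $i$ is
$\alpha-\sum_{F\ni i,\,\rk F\geq2}x_F$, so $\psi$ also matches the atoms.
\end{proof}

\section{Opposite flags and rigidity of null-homotopies}

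A \emph{complete flag} is a chain of $d$ proper flats. Two complete flags
are \emph{adjacent} if they differ in one member. A complete flag is
\emph{opposite} to a proper flat $H$ if its atom is not contained in $H$
and its coatom does not contain $H$. All members of such a flag are
incomparable with $H$.

\begin{lemma}\label{opposite}
Let $H$ be a nonzero flat. The following sets are nonempty and connected
under adjacency:
\begin{enumerate}
\item for $r\geq2$, the complete flags whose coatom does not contain $H$;
\item for $r\geq3$ and $H$ proper, the complete flags opposite to $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion is clear for $r=2$. Let $r\geq3$. Call an atom $p$
admissible if $p\neq H$ in case (1), and if $p\not\subseteq H$ in case
(2). Admissible atoms exist. The flags in question that begin with an
admissible $p$ form a nonempty connected set, by induction and (1) for
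the flat $(H+p)/p$ of the contraction.

Let $p,q$ be distinct admissible atoms. If $H\not\subseteq p+q$, extend
$p+q$ upward to a chain whose coatom does not contain $H$. Completing it
with $p$ and with $q$ gives adjacent flags. If $H\subseteq p+q$, choose
an atom $p'\not\subseteq p+q$. It is admissible, and
$H\not\subseteq p+p'$ because $(p+p')\cap(p+q)=p$. Likewise
$H\not\subseteq q+p'$. We can therefore pass from $p$ to $q$ through $p'$.
\end{proof}

In the next statement, $\varphi(F,H)$ will be the difference between two
null-homotopies of $x_Fx_H$. Equation \eqref{eq:massey} will say that
they give the same triple Massey products.

\begin{proposition}\label{rigidity}
Let $r\geq4$ and let $\Gamma$ be an abelian group. Suppose given
$\varphi(F,H)\in A^1\otimes\Gamma$ for each ordered pair of incomparable
flats, such that
\begin{equation}\label{eq:massey}
 x_K\,\varphi(F,H)=x_F\,\varphi(H,K)
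\end{equation}
whenever $F$ and $K$ are both incomparable with $H$. Then for each proper
flat $H$ there is $\lambda_H\in\Gamma$ such that
\begin{equation}\label{eq:rigid}
 x_F^{d-1}\varphi(F,H)=x_F^d\otimes\lambda_H
\end{equation}
for every coatom $F$ incomparable with $H$.
\end{proposition}

\begin{proof}
Fix $H$. Let $F,K$ be distinct comparable flats, both incomparable with
$H$. The left side of \eqref{eq:massey} is annihilated by $I_K$ and the
right side by $I_F$. By Lemma \ref{support},
\[
 x_K\,\varphi(F,H)=x_F\,\varphi(H,K)=x_Fx_K\otimes\lambda(F,K)
\]
for a unique $\lambda(F,K)\in\Gamma$. Suppose that a third flat $G$,
incomparable with $H$, forms a chain with $F$ and $K$. Computing
$x_Gx_K\varphi(F,H)$ and $x_Gx_F\varphi(H,K)$ each in two ways gives
\[
 \lambda(F,K)=\lambda(F,G),\qquad \lambda(F,K)=\lambda(G,K).
\]
These equalities identify the values on all six ordered pairs from the
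chain.

A complete flag has $d\geq3$ members. Hence $\lambda$ is constant on the
ordered pairs in any flag opposite to $H$. Adjacent flags share
$d-1\geq2$ members, so by Lemma \ref{opposite} this constant is the same
for all opposite flags. Call it $\lambda_H$.

Let $F$ be a coatom incomparable with $H$, and choose $i\in F\setminus H$.
Every flat $K$ with $i\in K\subsetneq F$ lies, together with $F$, in a
flag opposite to $H$. Thus $x_K\varphi(F,H)=x_Fx_K\otimes\lambda_H$. On
the other hand, $\alpha x_F=0$ gives
\[
 x_F^2=-x_F\sum_{i\in K\subsetneq F}x_K .
\]
It follows that $x_F^2\varphi(F,H)=x_F^3\otimes\lambda_H$. Multiply by
$x_F^{d-3}$.
\end{proof}

\section{Milnor K-cochains and the fundamental group}

Every wonderful model is $\A^1$-connected. By \cite[Section 2.2]{AM}, it
suffices that over each extension of $k$ any two rational points are
joined by a chain of maps from $\PP^1$. This property passes to a blow-up
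along a smooth center, since every map from $\PP^1$ lifts and the fibers
are projective spaces. There is consequently a map
\[
 Y\longrightarrow L_{\A^1}Y\longrightarrow B\pia(Y)
\]
in the Nisnevich-local homotopy category.

\begin{lemma}\label{postnikov}
The map $H^p(B\pia(Y),\KM_n)\to H^p(Y,\KM_n)$ is bijective for $p\leq1$
and injective for $p=2$.
\end{lemma}

\begin{proof}
The first arrow induces an isomorphism on cohomology because $\KM_n$ is
strictly $\A^1$-invariant. On stalks, the second is bijective on $\pi_0$
and $\pi_1$ and surjective on $\pi_2$. Its relative homology sheaves
therefore vanish in degrees at most two, and so do its relative
cohomology groups with any coefficient sheaf.
\end{proof}

Let $\cK^\bullet$ be the cosimplicial Godement resolution of $\KM_*$ on
$Sm_k$, formed in each weight using henselian local schemes as points;
compare \cite[Section 2.1]{MV}. Its terms are acyclic on smooth schemes,
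and restriction to an open subscheme is surjective. The
Alexander--Whitney product makes $\cK^\bullet$ a sheaf of differential
graded rings. Thus $\cK^\bullet(X)$ computes $H^*(X,\KM_*)$, and the
cochains vanishing outside a closed subset compute cohomology with
supports. Cochains with disjoint closed supports have product zero.

\begin{lemma}\label{model}
Let $Y,Y'$ be wonderful models and let $\theta:\pia(Y)\to\pia(Y')$ be an
isomorphism. There is a weight-preserving surjection of differential
graded rings
\[
 C\longrightarrow\cK^\bullet(Y)\times\cK^\bullet(Y')
\]
such that $H^*(C)=H^*(B\pia(Y),\KM_*)$ and, after identifying the two
groups by $\theta$, its components induce the maps of Lemma
\ref{postnikov}. A pair of cocycles representing the image of a class in
$H^*(C)$ lifts to a cocycle representing that class.
\end{lemma}

\begin{proof}
Choose a model $\mathcal B$ of $B\pia(Y)$ that is fibrant in the local
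projective model structure and degreewise a coproduct of smooth schemes
\cite{Dugger}. Representable presheaves are cofibrant, so the two
classifying maps are represented by maps $Y\to\mathcal B$ and
$Y'\to\mathcal B$. The cosimplicial ring
$n\mapsto\operatorname{Hom}(\mathcal B_n,\cK^n)$ computes the cohomology
of $\mathcal B$ and maps to $\cK^\bullet(Y)\times\cK^\bullet(Y')$. To its
associated differential graded ring, freely adjoin a pair $v,dv$ for each
homogeneous element of the target. This makes the map surjective without
changing cohomology. For the last assertion, correct any representing
cocycle by the coboundary of a lifted cochain.
\end{proof}

The map $\psi:\Pic(Y')\to\Pic(Y)$ \emph{induced by} $\theta$ is obtained
by identifying both groups with the weight-one part of $H^1(C)$. By
injectivity on $H^2$, a quadratic relation holds in $\CH^2(Y')$ exactly
when it holds in $H^2(C)$, and exactly when its image holds in $\CH^2(Y)$.
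The presentation \eqref{eq:chow} has only linear and quadratic relations.
Hence $\psi$ extends to a graded ring isomorphism $A'\to A$.

We next choose cochains adapted to the boundary. Fix an index $0\in E$.
For $i,j\in E$ put $\ell_{ij}(H)=[i\in H]-[j\in H]$, where a bracket is
$1$ if its condition holds and $0$ otherwise. Then
$\operatorname{div}(f_i/f_j)=\sum_H\ell_{ij}(H)D_H$.

\begin{lemma}\label{cochains}
There are weight-one cocycles $\xi_F\in\cK^1(Y)$ representing $x_F$ and
weight-one cochains $e_i\in\cK^0(Y)$, with $e_0=0$, such that:
\begin{enumerate}
\item $\xi_F\xi_H=0$ if $F$ and $H$ are incomparable;
\item $de_i=\sum_H\ell_{i0}(H)\xi_H$;
\item if $F$ is a coatom and $i,j\notin F$, then $\xi_F(e_i-e_j)$ is a
cocycle representing $x_F\cdot\{f_i(p_F)/f_j(p_F)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\xi_F$ supported on $D_F$ and representing its class in
$H^1_{D_F}(Y,\KM_1)$. We normalize divisor classes so that the connecting
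map sends a unit to its divisor. Property (1) follows from disjointness.
Extend the section $\{f_i/f_0\}$ from the complement of the boundary to a
cochain on $Y$. Its coboundary has the same class as
$\sum\ell_{i0}(H)\xi_H$ in cohomology supported on the boundary.
Correcting it by a cochain supported there gives $e_i$ satisfying (2).

In (3), every $H$ with $\ell_{ij}(H)\neq0$ is incomparable with $F$. The
complement $W$ of the corresponding divisors is thus a neighborhood of
$D_F$. On $W$, the cochain $e_i-e_j$ is a cocycle and hence a unit. This
unit is generically $f_i/f_j$, so it equals $f_i/f_j$. Therefore
$\xi_F(e_i-e_j)$ is a cocycle supported on $D_F$. Under the purity
isomorphism \cite{Rost}
\[
 H^1_{D_F}(Y,\KM_2)=H^1_{D_F}(W,\KM_2)\cong H^0(D_F,\KM_1),
\]
the product of the class of $D_F$ with a unit depends only on the
restriction of that unit to $D_F$. Since $D_F$ maps to the vertex $[p_F]$,
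the restriction of $f_i/f_j$ is the constant $f_i(p_F)/f_j(p_F)$.
\end{proof}

\section{Reconstruction of \texorpdfstring{$\PP(\G)$}{P(G)}}

\begin{theorem}\label{main}
Let $\cH,\cH'$ be arrangements over a perfect field $k$, with $\cH$ of
rank at least four, and let $Y,Y'$ be their maximal wonderful models. Let
$\theta:\pia(Y)\to\pia(Y')$ be an isomorphism, inducing
$\psi:\Pic(Y')\to\Pic(Y)$. Then at least one of the following holds.
\begin{enumerate}
\item There is an isomorphism $g:Y\to Y'$ with $g^*=\pm\psi$. Unless $\cH$
is Boolean, $g$ comes from a projective transformation carrying the
centers of $\cH$ onto those of $\cH'$.
\item The arrangement $\cH$ is equianharmonic, and $\cH'$ has the same
centers as a realization of the matroid of $\cH$ whose cross-ratios are
the inverses of those of $\cH$.
\end{enumerate}
\end{theorem}

\begin{proof}
Extend $\psi$ to Chow rings and apply Proposition \ref{matroid}. Any two
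labeled Boolean arrangements of the same rank are projectively
equivalent, so (1) holds if $\cH$ is Boolean. Assume that it is not.
Replacing $\cH'$ by the arrangement of that proposition does not change
its centers or $Y'$. We may thus assume that both arrangements realize
the same matroid on $E$ and that $\psi(x'_F)=\epsilon x_F$.

Choose $C$ as in Lemma \ref{model}, and choose cochains $\xi_F,e_i$ on $Y$
and $\xi'_F,e'_i$ on $Y'$ as in Lemma \ref{cochains}. Lift each pair
$(\epsilon\xi_F,\xi'_F)$ to a cocycle $X_F\in C^1$.

For incomparable $F,H$, the product $X_FX_H$ maps to $(0,0)$. By
injectivity on $H^2$, there is $T_{FH}\in C^1$ of weight two with
\[
 dT_{FH}=X_FX_H.
\]
Both images of $T_{FH}$ are cocycles. Since $H^1(C)\to H^1(Y,\KM_*)$ is
surjective, we may change $T_{FH}$ by a cocycle so that its image on $Y$
is exact. Let
\[
 \varphi(F,H)\in H^1(Y',\KM_2)=A'^1\otimes k^\times
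\]
be the class of its image on $Y'$.

If $F$ and $K$ are both incomparable with $H$, then
$T_{FH}X_K+X_FT_{HK}$ is a cocycle of degree two. Its image on $Y$ is
exact, so it is exact in $C$, and hence its image on $Y'$ is exact. By
\eqref{eq:signs} and \eqref{eq:tate}, this says that
\[
 x'_K\,\varphi(F,H)=x'_F\,\varphi(H,K)
 \qquad\text{in }A'^2\otimes k^\times .
\]
Proposition \ref{rigidity} now provides elements $\lambda_H\in k^\times$
satisfying \eqref{eq:rigid} on $Y'$.

Next we lift the linear relations. By injectivity on $H^1$, there are
$S_i\in C^0$ of weight one with $dS_i=\sum_H\ell_{i0}(H)X_H$, and we take
$S_0=0$. The two images of $S_i$ differ from $\epsilon e_i$ and $e'_i$ by
global units, which are constants. Changing $S_i$ by a cocycle, we arrange
that it maps to $(\epsilon e_i,\,e'_i+\{a_i\})$ with $a_i\in k^\times$.

Let $F$ be a coatom, let $i,j\notin F$, and put
\[
 c=\frac{f_i(p_F)}{f_j(p_F)},\qquad
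 c'=\frac{a_if'_i(p'_F)}{a_jf'_j(p'_F)}.
\]
Every $H$ with $\ell_{ij}(H)\neq0$ is incomparable with $F$, so we have a
cocycle
\[
 Z=X_F(S_i-S_j)+\sum_H\ell_{ij}(H)\,T_{FH}\in C^1 .
\]
By Lemma \ref{cochains}, its class on $Y$ is $x_F\cdot\{c\}$. The class
$[X_F]\cdot\{c^\epsilon\}$ has the same image on $Y$, so it equals $[Z]$
in $H^1(C)$. Constants are pulled back from $\operatorname{Spec}k$ and
have the same value on $Y$ and $Y'$. Comparing the images on $Y'$
therefore gives
\[
 x'_F\cdot\{c^\epsilon\}
 =x'_F\cdot\{c'\}+\sum_H\ell_{ij}(H)\,\varphi(F,H).
\]
Multiply by $(x'_F)^{d-1}$ and use \eqref{eq:rigid} and
\eqref{eq:coatom}. The result is
\[
 c^\epsilon=c'\prod_H\lambda_H^{\ell_{ij}(H)}
 =c'\,\frac{t_i}{t_j},
 \qquad t_i=\prod_{H\ni i}\lambda_H .
\]
The scalars $a_it_i$ do not depend on $F$. Replace $f'_i$ by $a_it_if'_i$
and rescale each $p'_F$. We obtain
\begin{equation}\label{eq:coordinates}
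 f'_i(p'_F)=f_i(p_F)^\epsilon
 \qquad\text{for all coatoms $F$ and all $i\notin F$}.
\end{equation}
For $i\in F$, both $f_i(p_F)$ and $f'_i(p'_F)$ vanish.

Suppose that $\epsilon=1$. The forms embed $V$ and $V'$ in $k^E$, and the
images are spanned by the images of the $p_F$ and the $p'_F$. They
coincide by \eqref{eq:coordinates}. The resulting projective equivalence
induces $g:Y\to Y'$ with $g^*x'_F=x_F$, so $g^*=\psi$.

Suppose that $\epsilon=-1$. By \eqref{eq:cross} and
\eqref{eq:coordinates}, each cross-ratio of $\cH'$ is the inverse of the
corresponding cross-ratio of $\cH$. Exchanging the second and third
points replaces a cross-ratio $t$ by $1-t$. Hence every cross-ratio $t$
of $\cH$ satisfies
\[
 1-t^{-1}=(1-t)^{-1},\qquad\text{that is,}\qquad t^2-t+1=0.
\]
If $\cH$ is equianharmonic, we have (2). Otherwise it has no
cross-ratios, or the characteristic is $3$ and they all equal $-1$. In
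both cases the two realizations have the same cross-ratios and are
projectively equivalent. This gives (1) with $g^*=-\psi$.
\end{proof}

\begin{remark}
The realization in (2) is unique up to projective equivalence, because
its cross-ratios are prescribed. Over $\C$ it is the complex conjugate of
$\cH$. Case (2) arises only for $\epsilon=-1$.
\end{remark}

\begin{corollary}\label{classification}
Let $\cH$ have rank at least four and not be equianharmonic. For any
arrangement $\cH'$, the following are equivalent:
\begin{enumerate}
\item $Y$ and $Y'$ are isomorphic;
\item $Y$ and $Y'$ are $\A^1$-$h$-cobordant in the sense of \cite{AM};
\item $Y$ and $Y'$ are $\A^1$-weakly equivalent;
\item $\pia(Y)$ and $\pia(Y')$ are isomorphic.
\end{enumerate}
\end{corollary}

\begin{proof}
Each condition implies the next, using $\A^1$-connectedness to change
base points. Theorem \ref{main} shows that (4) implies (1).
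\end{proof}

Control of the Picard group also gives descent. Recall that an
arrangement is \emph{irreducible} if $V^*$ is not a direct sum of two
nonzero subspaces whose union contains all the forms.

\begin{corollary}\label{forms}
Let $X,X'$ be smooth projective $k$-varieties with rational base points
that become maximal wonderful models over $\bar k$. Suppose that the
arrangement of $X_{\bar k}$ is irreducible, has rank at least four and is
not equianharmonic. If $\pia(X)\cong\pia(X')$, then $X\cong X'$ over $k$.
\end{corollary}

\begin{proof}
Choose a finite Galois extension $K/k$ over which both varieties become
such models. Formation of $\pia$ commutes with this \'etale base change.
An isomorphism over $k$ thus induces a Galois-equivariant map
$\psi:\Pic(X'_K)\to\Pic(X_K)$. Theorem \ref{main} gives
$g:X_K\to X'_K$ with $g^*=\pm\psi$. Each Galois conjugate of $g$ differs
from $g$ by an automorphism of $X_K$ acting trivially on its Picard group.

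Such an automorphism fixes $\alpha$ and so comes from $\mathrm{PGL}(V)$.
It preserves each exceptional divisor, which is the only effective
divisor in its class. Hence it preserves the centers, and also the
hyperplanes, which are spanned by centers. All the $f_i$ are therefore
eigenvectors, and irreducibility forces the automorphism to be the
identity. Thus $g$ is Galois invariant and descends to $k$.
\end{proof}

\section{Examples}

\begin{example}
For $t\in k\setminus\{0,1\}$, let $Y_t$ be the model of the arrangement
\[
 x,\quad y,\quad x-y,\quad x-ty,\quad z,\quad w .
\]
It is a blow-up of $\PP^3$ in six points and ten lines. Only the line
$z=w=0$ carries four vertices. Its cross-ratios form the orbit of $t$
under $t\mapsto1/t$ and $t\mapsto1-t$. In either case of Theorem
\ref{main} this orbit is preserved, and parameters in one orbit give
projectively equivalent arrangements. Hence, with no exceptions,
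\[
 \pia(Y_t)\cong\pia(Y_u)\quad\Longleftrightarrow\quad
 \frac{(t^2-t+1)^3}{t^2(t-1)^2}=\frac{(u^2-u+1)^3}{u^2(u-1)^2}.
\]
The Chow ring and the motive of $Y_t$ are independent of $t$. In
characteristic different from $2$, so is its cellular $\A^1$-chain
complex, by \cite[Corollary 7.5]{LP}. Over $\R$, the manifolds $Y_t(\C)$
with $0<t<1$ are diffeomorphic compatibly with complex conjugation, by
Ehresmann's theorem. Thus these invariants together do not determine the
$\A^1$-fundamental group.
\end{example}

\begin{example}
Take $n\geq6$ forms on $k^4$, any four of which are independent. Two
distinct flats of rank two intersect nontrivially only when they share a
form, so the centers determine the arrangement. Away from the
equianharmonic locus, Theorem \ref{main} identifies the isomorphism
classes of the groups $\pia(Y)$ with the projective equivalence classes
of these unlabeled arrangements. Over an infinite field we obtain a
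family of $\A^1$-fundamental groups of rational threefolds with $3n-15$
moduli.
\end{example}

\begin{remark}
The theorem fails in rank three. The models are then blow-ups of $\PP^2$
in distinct points. They still vary in moduli, but over an algebraically
closed field their $\A^1$-homotopy type depends only on the number of
points \cite{AM}. The proof of Proposition \ref{rigidity} shows where the
dimension enters: adjacent complete flags must share two flats.
\end{remark}

\end{document}
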